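\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\def\q{{\mathcal Q}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\del{{\partial}}

\begin{document}

\title[Thin knots and concordance to QA knots]{Homologically thin knots, not concordant to quasi-alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many homologically thin, hyperbolic knots, no non-trivial linear combination of which is concordant to a quasi-alternating knot. We also construct thin knots whose branched double-covers bound no definite 4-manifold, of either sign, with first homology free of 2-torsion. The examples come from a new thinness criterion for Montesinos links, which also proves a conjecture of Greene.
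\end{abstract}

\maketitle

\section{Introduction.}

Ozsv\'ath and Szab\'o introduced quasi-alternating links in their study of branched double-covers \cite{os:double}.

\begin{defin}
The class $\q$ of {\em quasi-alternating (QA) links} is generated from the unknot by the following rule: $L \in \q$ whenever some crossing in some diagram of $L$ has resolutions $L_0, L_1 \in \q$ with $\det(L_0)+\det(L_1)=\det(L)$.
\end{defin}

This class contains the non-split alternating links, and it is closed under mirroring and connected sum. Two properties of a QA link $L$ concern us:

\begin{enumerate}
\item its branched double-cover $\Sigma(L)$ bounds definite 4-manifolds of both signs with $H_1=0$ \cite{os:double}; and
\item it is thin in the following sense \cite{mo,ors}.
\end{enumerate}

\begin{defin}
A link is {\em (homologically) thin} if its reduced ordinary and odd Khovanov homology groups over $\Z$ are free and each lie in a single $\delta$-grading, and its knot Floer homology $\widehat{HFK}$ over $\Z/2\Z$ lies in a single $\delta$-grading. In the ordinary theory we require this for every choice of marked component.
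\end{defin}

Greene proved that a thin link need not be QA, by showing that one orientation of $\Sigma(11n50)$ bounds no negative definite 4-manifold with torsion-free $H_1$ \cite{greene}. Greene and Watson then found infinitely many thin, hyperbolic, non-QA knots among Kanenobu's knots \cite{gw}; see also \cite{qc}. Computer searches supply further examples with few crossings \cite{js}, and the pretzel knots $P(p,-p,r)$ with $r \geq p \geq 3$ and $p$ odd supply examples for ordinary Khovanov homology \cite{manion}.

The knot $11n50$, Kanenobu's knots, and these pretzel knots are all ribbon. Thus they are concordant to a QA knot, and their branched double-covers do bound definite 4-manifolds of both signs. We show that the gap between thin and QA knots survives in the smooth concordance group $\mathcal C$, where it has infinite rank. Let $\mathcal C_{QA} \subset \mathcal C_{\rm thin} \subset \mathcal C$ be the subgroups generated by the two classes of knots.

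\begin{thm}\label{t: conc}
There is an infinite family of thin, hyperbolic knots, no non-trivial linear combination of which is concordant to a QA knot. In particular, $\mathcal C_{\rm thin}/\mathcal C_{QA}$ contains $\Z^\infty$.
\end{thm}

Friedl, Livingston, and Zentner showed that $\mathcal C$ has infinite rank modulo alternating knots, using the knot Floer complex \cite{flz}. That approach does not apply here, since the complex of a thin knot agrees with that of a $(2,k)$ torus knot up to acyclic summands \cite{petkova}.

Both halves of property (1) can also fail at once for a thin knot, in a strong form.

\begin{thm}\label{t: def}
There exist thin knots $K$ such that $\Sigma(K)$ bounds no negative definite 4-manifold at all, and no positive definite 4-manifold whose first homology is free of 2-torsion.
\end{thm}

We have not been able to remove the hypothesis on 2-torsion; see Section \ref{s: disc}.

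The examples are built from Montesinos knots. Let $M(x,y,-z)$ denote the numerator closure of the sum of the rational tangles with fractions $x$, $y$, and $-z$.

\begin{thm}\label{t: thin}
Let $m,n \geq 2$ be integers. The link $M(x,y,-z)$ is thin for all rational numbers
\[
x \geq \frac1{n+1}, \qquad y > \frac{m-1}{(m-1)n+1}, \qquad 0 < z \leq \frac{m}{mn+1}.
\]
\end{thm}

Issa classified the QA Montesinos links \cite{issa}, completing work begun in \cite{greene,co,qcq}. For $x,y,z \in (0,1)$, his theorem says that $M(x,y,-z)$ is QA iff $x>z$, $y>z$, or $x+y>1$. Hence the links of Theorem \ref{t: thin} with $x,y \leq z$ are thin and non-QA, and their parameters fill a region with non-empty interior. Taking $n=m$, $x=1/(m+1)$, and $y=z=m/(m^2+1)$ proves a conjecture from \cite[Section 3.2]{greene}.

\begin{cor}
Greene's links $L(m,m+1) = M\big(\frac{1}{m+1},\frac{m}{m^2+1},-\frac{m}{m^2+1}\big)$ are thin for all $m \geq 2$.
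\end{cor}

The proof of Theorem \ref{t: thin} is a diagram chase at three crossings. We pass from Khovanov homology to knot Floer homology by a theorem of Nahm \cite{nahm}. Theorem \ref{t: conc} uses the instanton method of Fintushel--Stern and Furuta \cite{fs,furuta}, in the form given by Hedden and Kirk \cite{hk1,hk2}. For Theorem \ref{t: def} we play this method against the correction terms, following the pattern by which Nozaki, Sato, and Taniguchi found homology spheres with no definite filling \cite{nst}; see also \cite{gl}. Section \ref{s: proofs} contains the proofs, and Section \ref{s: disc} gives more examples and a conjecture.

\section{Proofs of the main results.}\label{s: proofs}

Manifolds are smooth, compact, and oriented, and (co)homology has integer coefficients unless we say otherwise.

\subsection{Thinness.}

Fix a field $\F$ and one of the two reduced Khovanov theories, and write $H$ for homology over $\F$. The differential lowers the grading $\delta=q/2-h$ by one.

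We describe diagrams by their signed Tait graphs. The standard diagram of the rational tangle with fraction $r=\beta/\alpha \in [0,\infty]$ corresponds to a series-parallel network $\Gamma_r$ of conductance $r$. Its two terminals are the regions above and below the tangle. For finite $r$, it has $\beta$ spanning trees and $\alpha$ two-component spanning forests that separate the terminals. If $0<r<\infty$ has Farey parents $r^-<r<r^+$, then $\Gamma_r$ has an edge whose deletion gives $\Gamma_{r^-}$ and whose contraction gives $\Gamma_{r^+}$, up to loops and pendant edges (nugatory crossings).

The graph of $M(x,y,-z)$ consists of $\Gamma_x$ and $\Gamma_y$, with positive edges, in parallel with $\Gamma_z$, with negative edges. Put
\[
D(x,y,z)=\beta_x\alpha_y\alpha_z+\alpha_x\beta_y\alpha_z-\alpha_x\alpha_y\beta_z=\alpha_x\alpha_y\alpha_z(x+y-z),
\]
so that $|D|$ is the determinant of the link. We keep the basepoint on one of the six arcs joining the tangles. Every component contains such an arc.

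The states in the cube of resolutions are the spanning subgraphs. We treat the mirror image for which the $1$-resolution contracts a positive edge and deletes a negative one. For the other mirror image, all arrows below reverse and the argument is the same. A {\em face} of the cube is the complex of the corresponding minor of the graph, and we give it the grading inherited from the cube. This holds in the odd theory as well, because an edge assignment restricts to an edge assignment on each face \cite{ors}. Call a face {\em connected} if its minor is.

\begin{lem}\label{l: two}
Suppose that $x,y,z$ are finite and $z>0$. There is a value $\delta_0$ such that the homology of every connected face splits as $H^+ \oplus H^-$, with summands in gradings $\delta_0$ and $\delta_0+1$. The difference $\dim H^+-\dim H^-$ is the count of spanning trees in the face, where a tree has sign $-1$ if it contains a spanning tree of $\Gamma_z$ and $+1$ otherwise. If an edge divides a face $C$ into a connected subcomplex $C'$ and a connected quotient $C''$, then there is an exact sequence
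\begin{equation}\label{e: exact}
0 \to H^-(C') \to H^-(C) \to H^-(C'').
\end{equation}
\end{lem}

\begin{proof}
A state has one circle exactly when it is a spanning tree $T$. If $T$ has $\nu$ negative edges, then its height in the cube is $\text{const}-2\nu$, so its generator has $\delta=\text{const}+\nu$. Now $T$ meets $\Gamma_z$ in a spanning tree or in a two-component spanning forest. Thus $\nu$ takes two consecutive values, the larger one in the first case.

The homology of a connected face lies in the gradings of its spanning trees. This is the spanning tree model \cite{ck}. In either theory it follows by induction, using the skein sequence at an edge that is neither a loop nor a bridge, and the first Reidemeister move when there is no such edge. A state with several circles contributes $0$ to the Euler characteristic with respect to $\delta$, which gives the count. Finally, the connecting map lowers $\delta$ by one, and $C''$ has no homology in grading $\delta_0+2$.
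\end{proof}

For a face that represents a triple $(x',y',z')$, the signed count is $D(x',y',z')$. Hence $H^-=0$ for this face iff $\dim H(M(x',y',-z'))=D(x',y',z')$. Call the triple {\em good} if this equality holds for every position of the basepoint. A triple with $D>0$ whose link is a two-bridge link, or a connected sum of such links, is good. (We count the unknot as two-bridge.)

\begin{lem}\label{l: mono}
Suppose that $(x,y,z)$ is a good triple of rational numbers with $x,y \geq 0$ and $z>0$. Then so is $(x',y',z')$ whenever $x' \geq x$, $y' \geq y$, and $0<z' \leq z$.
\end{lem}

\begin{proof}
Vary the first coordinate. For $0<r<\infty$, the sequence \eqref{e: exact} reads
\[
0 \to H^-(r^+,y,z) \to H^-(r,y,z) \to H^-(r^-,y,z).
\]
So the set of good values is closed under $r \mapsto r^+$ and under mediants of Farey neighbors. It contains $x$. It also contains $\infty$, where the link is a connected sum of two-bridge links. Therefore it contains a chain of Farey neighbors from $x$ to $\infty$, and hence every rational $x' \geq x$.

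The second coordinate is the same. In the third, the subcomplex corresponds to $z^-$, and we use a chain from $z$ down to $0$. The faces are connected because $x+y>z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: thin}]
Put $s=1/(n+1)$, $l=1/n$, and $z_j=j/(jn+1)$, so that $s=z_1 \leq z_{m-1}<z_m<l$. We first show that $(s,y,z_m)$ is good when $z_{m-1}<y<1$. Choose three edges as follows.

\begin{itemize}
\item The network $\Gamma_s$ is a path. Let $g_1$ be one of its edges. Contracting it gives $l$, and deleting it gives $0$.
\item The network $\Gamma_y$ is an edge $g_2$ in series with $\Gamma_{y'}$, where $y'=y/(1-y)$. Since $y>s$, we have $y'>l$. Contracting $g_2$ gives $y'$. Deleting it gives the $0$-tangle with a two-bridge link $J$ summed onto one arc, which we denote by $*$. Here $\det(J)=\beta$, the numerator of $y$.
\item The network $\Gamma_{z_m}$ is a path of $n$ edges in series with $m$ parallel edges. Let $g_3$ be one of the latter. Deleting it gives $z_{m-1}$, and contracting it gives $l$.
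\end{itemize}

All faces obtained by resolving some of these edges are connected. In each item, the first resolution named is the subcomplex and the second is the quotient. Consider the maps induced by projection,
\begin{equation}\label{e: comp}
H^-(s,y,z_m) \to H^-(0,y,z_m) \to H^-(0,y,l) \to H^-(0,*,l).
\end{equation}
By \eqref{e: exact}, their kernels are $H^-(l,y,z_m)$, $H^-(0,y,z_{m-1})$, and $H^-(0,y',l)$. The last two vanish, since they belong to two-bridge links with $D>0$. The triple $(l,0,z_m)$ is good for the same reason, so the first vanishes by Lemma \ref{l: mono}. Thus the composite \eqref{e: comp} is injective.

Projections commute, so the composite also factors through the last map in the exact sequence
\begin{equation}\label{e: zero}
0 \to H^-(l,*,l) \to H^-(s,*,l) \to H^-(0,*,l).
\end{equation}
The face $(s,*,l)$ represents $J$ and has signed tree count $-\beta$, so $\dim H^-(s,*,l)=\beta$. The face $(l,*,l)$ represents the sum of $J$ with the two-component unlink $U_2$, that is, the split union of $J$ and an unknot. Its homology has dimension $2\beta$ and its signed tree count is $0$, so $\dim H^-(l,*,l)=\beta$ as well. Hence the last map in \eqref{e: zero} is zero. The composite \eqref{e: comp} is both injective and zero, so $H^-(s,y,z_m)=0$.

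In the ordinary theory, the dimension $2\beta$ requires the basepoint to lie on the component of $U_2$ that receives $J$. We can arrange this. By placing $g_2$ at the top or the bottom of the middle tangle, we can sum $J$ onto either arc of $*$. If $n$ is odd, then these two arcs lie on different components of $U_2$, so one of the choices works. If $n$ is even, then the strands of the tangle $s$ run diagonally, so every component of $M(s,y,-z_m)$ passes through an end of the middle tangle. We slide the basepoint there and choose the arc that contains it.

By Lemma \ref{l: mono}, every triple in the statement of the Theorem is good. So in both theories the homology of $L=M(x,y,-z)$ lies in one $\delta$-grading over every field. Torsion over $\Z$ would appear in two adjacent gradings over some finite field. Thus both integral groups are free and thin.

Finally, let $L$ have $\ell$ components. Nahm proved that, over $\Z/2\Z$, the dimension of $\widehat{HFK}$ of any $\ell$-component link is at most $2^{\ell-1}$ times that of its reduced Khovanov homology \cite[Corollary 1.4]{nahm}. Thus $\dim \widehat{HFK}(L) \leq 2^{\ell-1}\det(L)$. The spanning tree model of Baldwin and Levine \cite{bl} shows that $\widehat{HFK}(L)$ lies in the $\delta$-gradings of the spanning trees, up to an overall shift. These are two adjacent gradings, and the dimensions in them differ by $2^{\ell-1}\det(L)$. So one of the two dimensions is zero.
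\end{proof}

\subsection{The knots $K_n$ and their lattices.}

For $n \geq 2$, define
\[
K_n=M(x,y,-z), \qquad x=\frac1{n+1}, \quad y=\frac3{3n+2}, \quad z=\frac2{2n+1}.
\]
Observe that $x<y<z<1/n$, that the three denominators are pairwise coprime, and that
\[
\epsilon_n := x+y-z=\frac1{n+1}-\frac1{(2n+1)(3n+2)}.
\]
The determinant $6n^2+6n+1$ is odd, so $K_n$ is a knot. It is thin by Theorem \ref{t: thin} with $m=2$. A Montesinos knot is hyperbolic or a torus knot \cite{oertel}. Now $K_n$ has bridge number at most three, its branched double-cover is not a lens space, and a $(3,k)$ torus knot has determinant $1$ or $3$. So $K_n$ is hyperbolic.

After mirroring $K_n$ if necessary, $Y_n=\Sigma(K_n)$ is the boundary of a negative definite plumbing $X_n$ on a star-shaped tree. Let $\Lambda_n$ denote $H_2(X_n)$ with minus its intersection form, so that adjacent vertices have product $-1$. The central vertex $v$ has norm $2$. Reading outward, the norms on the three legs are
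\[
[\underbrace{2,\dots,2}_{n}]=\frac1{1-x}, \qquad [\underbrace{2,\dots,2}_{n-1},3,2]=\frac1{1-y}, \qquad [n+1,2]=\frac1z .
\]

\begin{lem}\label{l: local}
If $\xi \in \Lambda_n^*$ and $\xi \cdot v=1$, then $\xi^2>1$.
\end{lem}

\begin{proof}
Suppose that $\xi^2 \leq 1$. Add a vector orthogonal to $\Lambda_n$ to $\xi$ to obtain a unit vector $E$. Then $\Lambda_n+\Z E$ is a positive definite integral lattice. Write it as $\Z^r \oplus U$, where $U$ has no unit vectors. Since $v-E$ is a unit vector, $v \in \Z^r$. A vector of norm $2$ lies in $\Z^r$ or in $U$, so the whole chain of $2n$ vertices of norm $2$ through $v$ lies in $\Z^r$. As $2n \geq 4$, this chain has the form $E_1-E_2,\dots,E_{2n}-E_{2n+1}$ for orthonormal vectors $E_i$, where we start at the end of the first leg. Thus $v=E_{n+1}-E_{n+2}$.

Let $p,p'$ be the vertices of the third leg and $t,t'$ the last two vertices of the second. The vectors $p'$ and $t'$ have norm $2$ and are orthogonal to the chain, so they are orthogonal to every $E_i$. For some integer $c$, the product $p \cdot E_i$ equals $c$ for $i \leq n+1$ and $c+1$ for $i \geq n+2$. Since $p^2=n+1$, either $p=-(E_1+\cdots+E_{n+1})$ or
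\[
p=E_{n+2}+\cdots+E_{2n+1}+F
\]
for a new unit vector $F$. The relation $p \cdot p'=-1$ excludes the first option, and it gives $p'=F'-F$ for another new unit vector $F'$.

Since $t^2=3<2n$, we have $t \cdot E_i=0$ for $i \leq 2n$ and $t \cdot E_{2n+1}=1$. The relations $t \cdot p=t \cdot p'=0$ then force $t=E_{2n+1}-F-F'$. But $t' \cdot p=t' \cdot p'=0$ shows that $t'$ is orthogonal to $F$ and $F'$. Hence $t \cdot t'=0$, a contradiction.
\end{proof}

It follows that $\Lambda_n$ does not embed in any $\Z^r$, which is an instance of a theorem of Issa and McCoy \cite{im}. We need a version that grows with the number of copies of $\Lambda_n$. The next lemma is modelled on Fr\o yshov's inequality for the instanton $h$-invariant \cite{froyshov}, and its proof follows the method of Elkies \cite{elkies}. For a vector $a$ in a lattice $L$, let $\mu(a)$ be the least norm in $a+2L$.

\begin{lem}\label{l: theta}
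Let $L$ be a positive definite unimodular lattice of rank $N$ with a characteristic vector $\chi$. Let $w \in L$, and suppose that $w \cdot u$ is even for every $u \in L$ with $(w-2u)^2=\mu(w)$. Then $\mu(\chi) \leq N-2\mu(w)$.
\end{lem}

\begin{proof}
For $a,b \in L$ and $\tau$ in the upper half-plane, set
\[
\theta_{a,b}(\tau)=\sum_{u \in L}(-1)^{b \cdot u}e^{\pi i \tau (u+a/2)^2}.
\]
Up to sign, this depends only on $a$ and $b$ modulo $2L$. Write $\doteq$ for equality up to an eighth root of unity. The congruence $u^2 \equiv \chi \cdot u \pmod 2$ and Poisson summation give
\[
\theta_{a,b}(\tau+1) \doteq \theta_{a,a+b+\chi}(\tau), \qquad \theta_{a,b}(-1/\tau) \doteq \tau^{N/2}\,\theta_{b,a}(\tau).
\]
These transformations permute $\theta_{w,w}$, $\theta_{w,\chi}$, and $\theta_{\chi,w}$ transitively. By hypothesis the leading terms of $\theta_{w,w}$ all have the same sign, so none of the three vanishes identically. Hence $(\theta_{w,w}\theta_{w,\chi}\theta_{\chi,w})^8$ is a non-zero modular form of weight $12N$ for $SL_2(\Z)$. Its order at infinity is at least $2\mu(w)+\mu(\chi)$, and by the valence formula it is at most $N$.
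\end{proof}

\begin{prop}\label{p: lattice}
Suppose that a rational homology sphere $Y$ bounds a negative definite 4-manifold $W$ that contains $k$ disjoint copies of $X_n$. Then the correction terms of $Y$ satisfy $\max_{\mathfrak t} d(Y,\mathfrak t) \geq k$.
\end{prop}

\begin{proof}
Let $P$ be $H_2(W)/\text{Tors}$ with minus its intersection form, and let $N$ be its rank and $\Delta$ its discriminant. We embed $P^8$ in a unimodular lattice by the usual quaternion trick (cf.\ \cite{owens-strle}). Writing $\Delta-1$ as a sum of four squares gives a $4 \times 4$ integer matrix $A$ with $A^TA=(\Delta-1)I$. Set
\[
L=\{(a,Aa+b) : a \in (P^*)^4,\ b \in P^4\} \subset (P^*)^8.
\]
This lattice is integral, because $\Delta P^* \subset P$. It contains $P^8$ with index $\Delta^4$, so it is unimodular of rank $8N$.

Now $L$ contains $8k$ orthogonal copies of $\Lambda_n$. Let $w=\sum v_j$ be the sum of their central vertices. Given $u \in L$, let $\xi_j \in \Lambda_n^*$ be its projection to the $j^{th}$ copy. Then
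\[
(w-2u)^2-w^2=4(u^2-u \cdot w) \geq 4\sum_j (\xi_j^2-\xi_j \cdot v_j).
\]
We claim that each summand is non-negative, and vanishes only when $\xi_j \in \{0,v_j\}$. Put $c=\xi_j \cdot v_j$. The claim is clear for $c \leq 0$, it is Lemma \ref{l: local} for $c=1$, and it follows from $\xi_j^2 \geq c^2/2$ for $c \geq 2$. Therefore $\mu(w)=w^2=16k$, and the minimum is attained only when $u$ is a sum of some of the $v_j$. In that case $w \cdot u$ is even.

By Lemma \ref{l: theta}, $L$ has a characteristic vector of norm at most $8N-32k$. Its eight components are characteristic covectors for $P$, and one of them has norm at most $N-4k$. This covector is $c_1(\mathfrak s)$ modulo torsion for some spin$^c$ structure $\mathfrak s$ on $W$. The inequality $c_1(\mathfrak s)^2+b_2(W) \leq 4d(Y,\mathfrak s|_Y)$ of \cite[Theorem 9.6]{os:absgr} completes the proof.
\end{proof}

\subsection{Instantons.}

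We recall the result of Hedden and Kirk. Let $Z$ be a rational homology sphere and $e \in H^2(Z)$. The $SO(2)$ bundle with Euler class $e$ has a unique flat connection, and adding a trivial line gives a flat $SO(3)$ connection $\alpha_e$. Let $h_Z$ be the dimension of its space of parallel sections and $\rho_Z$ its Atiyah--Patodi--Singer invariant. The Chern--Simons invariants of flat connections on the same bundle, relative to $\alpha_e$, take finitely many values modulo $4$. Let $\tau(Z,e) \in (0,4]$ be the least positive one, and write $\tau(Z)=\tau(Z,0)$.

\begin{thm}[{\cite[Section 2]{hk1}, \cite[Section 2]{hk2}}]\label{t: hk}
Let $X$ be a connected, negative definite 4-manifold with $H_1(X;\Z/2\Z)=0$, and let $e \in H^2(X)$. Suppose that each component $Z$ of $\del X$ is a lens space or a rational homology sphere on which $e$ vanishes, that $0<-e \cdot e<\tau(Z,e)$ for each $Z$, and that the index
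\[
\operatorname{Ind}(X,e)=-2e \cdot e-3+\frac12\sum_{e|_Z \neq 0}(3-h_Z-\rho_Z)
\]
equals $1$. Then the number of reducible instantons is even. They correspond to a subset of
\[
C(X,e)=\{e' \in H^2(X) : e' \cdot e'=e \cdot e,\ e' \equiv e \ (\textup{mod } 2),\ e'|_Z=\pm e|_Z \textup{ for all } Z\}/\pm 1
\]
that contains $e+2a$ for every torsion class $a \in H^2(X,\del X)$.
\end{thm}

The index here is that of a Fredholm operator, so it is always an integer. The reducibles are the endpoints of a compact 1-manifold.

The point of the knots $K_n$ is that $\epsilon_n \to 0$, while $\epsilon_n$ stays below the Chern--Simons threshold of the lens spaces cut out by the legs.

\begin{prop}\label{p: inst}
Let $n \geq 4$, and let $Z_1,\dots,Z_r$ be rational homology spheres with $\tau(Z_j) \geq 1/(n+1)$. There is no connected, negative definite 4-manifold $W$ with $H_1(W;\Z/2\Z)=0$ and $\del W=-Y_n \sqcup Z_1 \sqcup \cdots \sqcup Z_r$.
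\end{prop}

\begin{proof}
Let $X^\circ$ be the complement in $X_n$ of open regular neighborhoods of the three legs. Its boundary consists of $Y_n$ and lens spaces $L_1,L_2,L_3$, of orders $\alpha_1,\alpha_2,\alpha_3=n+1,\,3n+2,\,2n+1$. Suppose that $W$ exists, and set $X=X^\circ \cup W$. Let $e \in H^2(X)$ be the restriction of the Poincar\'e dual of the central sphere in $X_n \cup W$. It vanishes on $W$. We show that $(X,e)$ violates Theorem \ref{t: hk}.

{\em Cohomology.} Let $P_i \subset \Lambda_n$ be the lattice of the $i^{th}$ leg, and let $u_i \in P_i^*$ be the dual basis vector to its first vertex. Then $u_i$ generates $P_i^*/P_i=H^2(L_i)$, and the norms $\lambda_i=u_i^2$ are $1-x$, $1-y$, and $z$. The projection of $v$ to $P_i^*$ is $-u_i$. The sequence of the pair $(X_n,X^\circ)$ gives
\[
H^2(X^\circ)=\Lambda_n^*/(P_1 \oplus P_2 \oplus P_3).
\]
This group is infinite cyclic. Indeed, suppose that $a_1+a_2+a_3 \in \Lambda_n^*$ with $a_i \in P_i \otimes \Q$. Then $a_i \in P_i^*$, and the numbers $a_i \cdot u_i \in \alpha_i^{-1}\Z$ have an integer sum. The $\alpha_i$ are pairwise coprime, so each of these numbers is an integer, and $a_i \in P_i$. The same sequence gives $H^1(X^\circ)=0$, so $H_1(X^\circ)=0$. Hence $H_1(X;\Z/2\Z)=0$. Clearly $X$ is negative definite.

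The vector $f=v+u_1+u_2+u_3$ is the projection of $v$ orthogonal to the legs, and $f^2=2-\sum \lambda_i=\epsilon_n$. Pairing with $f$ defines an injection $\deg : H^2(X^\circ) \to \Q$ with
\[
c \cdot c=-\deg(c)^2/\epsilon_n .
\]
We choose signs so that $\deg(e)=\epsilon_n$. In particular, $-e \cdot e=\epsilon_n$.

{\em Energy.} Relative Chern--Simons invariants on $S^3$ lie in $4\Z$. Passing to the universal cover shows that those on $L_i$ lie in $(4/\alpha_i)\Z$. Thus
\[
\tau(L_i,e) \geq \frac4{3n+2}>\frac1{n+1}>\epsilon_n .
\]
By hypothesis, $\tau(Z_j)>\epsilon_n$ as well.

{\em Index.} This is the calculation of Fintushel--Stern and Neumann--Zagier \cite{fs,nz}. The holonomy on $L_i$ has order $\alpha_i>2$, so $h_{L_i}=1$. Write $\lambda_i=q/\alpha$, where $\alpha=\alpha_i$. Collapsing the $i^{th}$ leg produces a cone point modelled on $\C^2$ modulo $(z_1,z_2) \mapsto (\zeta z_1,\zeta^q z_2)$, where $\zeta=e^{2\pi i/\alpha}$, and the central sphere becomes $\{z_2=0\}$. So the holonomy of the flat connection is $\zeta^{\pm q}$. By \cite[Proposition 2.12]{aps},
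\[
\rho_{L_i}=\frac{4\kappa}{\alpha}\sum_{j=1}^{\alpha-1}\cot\frac{\pi j}{\alpha}\cot\frac{\pi jq}{\alpha}\sin^2\frac{\pi jq}{\alpha}
=\frac{2\kappa}{\alpha}\sum_{j=1}^{\alpha-1}\cot\frac{\pi j}{\alpha}\sin\frac{2\pi jq}{\alpha}=2\kappa(1-2\lambda_i).
\]
The last step is Eisenstein's formula for the sawtooth function. The sign $\kappa$ depends only on orientation conventions, so it is the same for all $i$. It follows that $\operatorname{Ind}(X,e)=2\epsilon_n-\kappa(2\epsilon_n-1)$. If $\kappa=-1$, then the index would be $4\epsilon_n-1$, which is not an integer. So $\kappa=1$ and the index is $1$.

{\em Reducibles.} Let $e' \in C(X,e)$, and let $c$ be its restriction to $X^\circ$. Since $c|_{L_i}=\pm e|_{L_i}$, the formula for $f$ gives
\[
\deg(c) \equiv \pm x \pm y \pm z \pmod{\Z}.
\]
Because $x<y<z<1/n \leq 1/4$, the numbers $\pm x \pm y \pm z$ have absolute value at least $x+y-z=\epsilon_n$ and less than $3/4$. Adding a non-zero integer to one of them gives absolute value greater than $1/4>\epsilon_n$. Thus $|\deg(c)| \geq \epsilon_n$, that is, $c \cdot c \leq -\epsilon_n$. On the other hand,
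\[
-\epsilon_n=e' \cdot e'=c \cdot c+e'|_W \cdot e'|_W,
\]
and the last term is non-positive. Hence $c=\pm e|_{X^\circ}$ and $e'|_W$ is torsion.

Up to sign, then, $e'=e+t$, where $t$ lies in the group $T$ of torsion classes that vanish on $\del X$. This group has odd order, since $H_1(X;\Z/2\Z)=0$. So every $t \in T$ equals $2a$ for some $a \in T$, and $a$ lifts to a torsion class in $H^2(X,\del X)$ because $H^1(\del X)=0$. Therefore there are exactly $|T|$ reducibles. This number is odd, contradicting Theorem \ref{t: hk}.
\end{proof}

\subsection{Conclusion of the proofs.}

If the boundary of a 4-manifold is a connected sum, then we may attach 3-handles to make it the disjoint union of the summands. This changes neither $H_1$ nor definiteness, and we do it without further comment.

\begin{proof}[Proof of Theorem \ref{t: conc}]
Choose $4 \leq n_1<n_2<\cdots$ recursively so that $1/(n_j+1) \leq \tau(\pm Y_{n_i})$ for all $i<j$. The knots $K_{n_j}$ are thin and hyperbolic. Suppose that $a_1K_{n_1}\#\cdots\#a_jK_{n_j}$ is concordant to a QA knot $J$, where $a_j \neq 0$. By mirroring, we may assume that $a_j<0$.

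The double-cover branched along the concordance is a $\Z/2\Z$-homology cobordism. Glue it to the negative definite filling of $\Sigma(J)$ from property (1). We obtain a negative definite 4-manifold with $H_1(\,\cdot\,;\Z/2\Z)=0$ whose boundary consists of $|a_j|$ copies of $-Y_{n_j}$ and copies of $\pm Y_{n_i}$ with $i<j$. Cap off all but one copy of $-Y_{n_j}$ with $X_{n_j}$. The result contradicts Proposition \ref{p: inst}.

Every element of $\mathcal C_{QA}$ is represented by a QA knot, so the $K_{n_j}$ are independent in $\mathcal C_{\rm thin}/\mathcal C_{QA}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: def}]
Choose $n \geq 4$ with $1/(n+1) \leq \tau(Y_2)$, and then choose a positive integer $k>\max_{\mathfrak t}d(Y_n,\mathfrak t)$. Let $K$ be the connected sum of $K_n$ with $k$ copies of the mirror of $K_2$. It is thin by the K\"unneth formulas in the three theories, as in \cite[Section 3.2]{greene}. We have $\Sigma(K)=Y_n \# k(-Y_2)$.

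Suppose that $\Sigma(K)$ bounds a negative definite 4-manifold. Capping off each copy of $-Y_2$ with $X_2$ gives a negative definite filling of $Y_n$ that contains $k$ disjoint copies of $X_2$. This contradicts Proposition \ref{p: lattice} and the choice of $k$.

Suppose instead that $\Sigma(K)$ bounds a positive definite 4-manifold $W$ with no 2-torsion in $H_1(W)$. Surgery on loops that form a basis for a maximal free summand of $H_1(W)$ preserves definiteness and makes $H_1(W;\Z/2\Z)=0$. Then $-W$ is negative definite, with boundary $-Y_n$ and $k$ copies of $Y_2$. This contradicts Proposition \ref{p: inst} and the choice of $n$.
\end{proof}

\section{Discussion.}\label{s: disc}

\subsection{Further obstructions.}

Proposition \ref{p: lattice} makes no assumption on $H_1$. Applied with $Y=S^3$, it shows that for all $n \geq 2$, all $k \geq 1$, and every QA link $J$, the space $k(-Y_n) \# \Sigma(J)$ bounds no negative definite 4-manifold. (Cap off $\Sigma(J)$ using property (1).) So every $K_n$ has infinite order in $\mathcal C_{\rm thin}/\mathcal C_{QA}$, beginning with the 12-crossing knot $K_2$ of determinant $37$. Our proof of independence applies only to a sparse subsequence of the $K_n$.

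\subsection{Further examples.}

Every sufficiently large integer $d$ is the determinant of a thin, non-QA Montesinos link. For coprime $a \geq 0$ and $b \geq 1$, the link
\[
M\Big(\frac13,\ \frac{a+2b}{3a+5b},\ -\frac25\Big)
\]
is thin by Theorem \ref{t: thin}, is non-QA by \cite{issa}, and has determinant $12a+25b$. The solutions of $12a+25b=d$ form a progression of length $d/300+O(1)$. A common prime factor of $a$ and $b$ divides $d$, and each such prime $p$ excludes at most one residue class modulo $p$ of the progression. By inclusion-exclusion, at least $\varphi(d)/300-O(2^{\omega(d)})$ solutions are coprime, where $\omega(d)$ counts the prime factors of $d$. This is positive for large $d$. The case $(a,b)=(0,1)$ is the knot $11n50$, so we also recover its thinness without a computer.

Theorem \ref{t: thin} fails for $m=1$, since it would then include $P(3,-3,3)$, whose odd Khovanov homology has torsion \cite{shum}. It is not a classification: for example, it omits the links $L(2,4)$ and $L(2,5)$, which are reported to be thin in \cite{greene}.

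\subsection{A conjecture.}

The hypothesis on 2-torsion in Theorem \ref{t: def} enters only through Theorem \ref{t: hk}, which counts reducibles modulo $2$. For homology spheres, a signed count removes the corresponding hypothesis \cite{nst}. We have not carried out such a count here, so we leave the following statement open.

\begin{conj}
The branched double-covers of the knots constructed in the proof of Theorem \ref{t: def} bound no definite 4-manifold whatsoever.
\end{conj}

Our methods also leave open Greene's conjecture that only finitely many QA links share a given determinant \cite[Conjecture 3.1]{greene}.

\end{document}
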